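\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\Gr}{\mathsf{Gr}}
\DeclareMathOperator{\gr}{\mathsf{gr}}
\DeclareMathOperator{\Qgr}{\mathsf{Qgr}}
\DeclareMathOperator{\qgr}{\mathsf{qgr}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Sr}{\mathsf{S}}
\newcommand{\halg}{\mathsf{h}_{alg}}
\newcommand{\Lot}{\otimes^{\mathbf{L}}}

\begin{document}

\title{Derived Morita theory and entropy of coherent algebras}
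\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ and $B$ be finitely generated graded coherent algebras. We prove a Morita theorem for the associated noncommutative projective schemes. There is a triangle equivalence $\D^b(\qgr A)\simeq\D^b(\qgr B)$ commuting with the Serre twist if and only if $A$ and $B$ are linked by complexes of bimodules which are finite on both sides and are mutually inverse up to finite-dimensional terms. We need no noetherian condition, no finiteness of homological dimension or of Hom-spaces, and no enhancement of the equivalence. It follows that the algebraic entropy of every coherent algebra is an invariant of the derived category with its twist, which answers a question of Lu and Piontkovski. The same holds for the growth function up to a bounded factor, for the Gelfand--Kirillov dimension, and for Hochschild homology in large internal degrees. We also give a formula for the entropy in terms of the category.
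\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a graded algebra of the form
\begin{equation}\label{eq:algebra}
A=k\Gamma/I,
\end{equation}
where $k$ is a field, $\Gamma$ is a finite quiver whose arrows have positive degrees, and $I$ is a homogeneous ideal contained in the ideal of arrows. Every finitely generated connected graded algebra has this form. Its exponential growth is measured by the algebraic entropy
\[
\halg(A)=\varlimsup_{n\to\infty}\sqrt[n]{\dim A_n}.
\]

Assume that $A$ is right graded coherent. Then the finitely presented graded modules form an abelian category $\gr A$. Its quotient $\qgr A$ by the finite-dimensional modules is regarded as the category of coherent sheaves on a noncommutative projective scheme \cite{AZ,Pol}. The degree shift induces the Serre twist $\Sr$ on $\D^b(\qgr A)$. We are interested in what the pair $(\D^b(\qgr A),\Sr)$ remembers about $A$.

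For a finitely presented monomial algebra, Lu and Piontkovski \cite{LP} proved that the categorical entropy of $\Sr$, in the sense of Dimitrov, Haiden, Katzarkov and Kontsevich \cite{DHKK}, equals $\log\halg(A)$. They concluded that $\halg(A)$ is a derived invariant in this case, and asked which other coherent algebras have this property. Their proof rests on the semisimplicity of $\qgr A$ \cite{HS,Sm1}. Categorical and polynomial entropies \cite{FFO} of $\Sr$ are further compared with the growth in \cite{Pi}, in particular for algebras of finite global dimension and for regular algebras.

For a general coherent algebra this approach meets several difficulties. Categorical entropy is defined only if there is a split generator. The category $\qgr A$ may have infinite homological dimension and infinite-dimensional Hom-spaces. Moreover, the algebra of sections $\bigoplus_n\Hom(\cO,\cO(n))$ may be much larger than $A$. We therefore study the equivalences themselves.

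Call a bounded complex of graded bimodules \emph{finite} if on each side it has a resolution, possibly infinite, by finitely generated projective modules. Call a complex $Z$ of graded $A$-bimodules \emph{almost diagonal} if $H^i(Z)$ is finite-dimensional for every $i\ne0$ and there is an isomorphism of graded bimodules $H^0(Z)_{\ge m}\cong A_{\ge m}$ for some $m$. Our main result is the following.

\begin{theorem}[Theorem \ref{th:morita}]\label{th:intro1}
For right coherent algebras $A$ and $B$ of the form \eqref{eq:algebra}, the following conditions are equivalent.
\begin{itemize}
\item[(a)] There is a $k$-linear triangle equivalence $\Phi:\D^b(\qgr A)\to\D^b(\qgr B)$ such that $\Phi\Sr\cong\Sr\Phi$.
\item[(b)] There are a finite complex $X$ of $A$--$B$-bimodules and a finite complex $X'$ of $B$--$A$-bimodules such that $X\Lot_BX'$ and $X'\Lot_AX$ are almost diagonal.
\end{itemize}
Given $\Phi$, one can choose $X$ so that $-\Lot_AX$ induces an equivalence whose restriction to $\qgr A$ is isomorphic to that of $\Phi$.
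\end{theorem}

It follows that the answer to the question of \cite{LP} is: all coherent algebras. In fact, much more than the entropy is preserved.

\begin{corollary}[Theorem \ref{th:invariants}]\label{cor:intro}
Suppose that $A$ and $B$ satisfy the conditions of Theorem \ref{th:intro1}.
\begin{enumerate}
\item There is a constant $C$ such that $C^{-1}\le\dim A_{\le n}/\dim B_{\le n}\le C$ for all $n\ge0$. Moreover,
\[
\halg(A)=\halg(B),\qquad \GKdim A=\GKdim B.
\]
\item For each $i$, we have $\HH_i(A)_n\cong\HH_i(B)_n$ for all $n\gg0$.
\item If $A$ and $B$ are also left coherent, then $A^{op}$ and $B^{op}$ satisfy the same conditions.
\end{enumerate}
\end{corollary}

If $A$ is monomial and its arrows have degree one, then for large $n$ the number $\dim\HH_0(A)_n$ counts the orbits of period dividing $n$ in the associated subshift. Thus (1) and (2) extend to all coherent algebras two basic invariants of symbolic dynamics, the entropy and the numbers of periodic orbits.

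The entropy can also be read off the category directly.

\begin{theorem}[Theorem \ref{th:formula}]\label{th:intro2}
Let $A$ be a right coherent algebra of the form \eqref{eq:algebra}. Then $\halg(A)$ is the maximum of $\halg(\Lambda)$, where $Y$ runs over $\D^b(\qgr A)$ and $\Lambda$ runs over the subalgebras of $\bigoplus_{n\ge0}\Hom(Y,\Sr^nY)$ generated by finitely many homogeneous elements of positive degree.
\end{theorem}

We do not decide whether the entropy of \cite{DHKK} equals $\log\halg(A)$ in every case where it is defined. The results above do not depend on this.

Theorem \ref{th:intro1} is an analogue of Rickard's theorem on two-sided tilting complexes \cite{Ri}. As in that theorem, we do not claim that $\Phi$ itself is a tensor functor on the whole derived category. For noetherian algebras satisfying $\chi_1$, Artin and Zhang \cite{AZ} recover $A$ in large degrees from the abelian category, the twist and the structure sheaf. Ballard and Farman \cite{BF} represent dg functors between noncommutative projective schemes by kernels on the product, under noetherian and $\chi$-type conditions. For path algebras, bimodules inducing equivalences were constructed in \cite{Sm2,ART}, and Bilich and Dor-On \cite{BD} have recently shown that graded Morita equivalence of Leavitt path algebras amounts to strong shift equivalence. Condition (b) may be viewed as a derived version of the module shift equivalences of \cite{ART}. The invariance of Hochschild homology is proved in the same way as for singular equivalences of Morita type \cite{ZZ}.

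The proof goes as follows. The object $\Phi(\cO)$ has no negative extensions with its twists. Hence the action of $A$ on it lifts to a complex of bimodules, by the method of Rickard and Keller \cite{Ri,Ke2}. This complex may have infinitely generated cohomology in infinitely many degrees. The key step is to replace it by a small one, using only that $A$ has a resolution by finitely generated bimodules. The inverse complex is then obtained from a Hom functor.

In Section \ref{sec:def} we fix the definitions. The key step is Proposition \ref{prop:model} in Section \ref{sec:torsion}. Theorem \ref{th:intro1} is proved in Section \ref{sec:morita}, and its consequences and Theorem \ref{th:intro2} are proved in Section \ref{sec:entropy}. Section \ref{sec:example} contains an example.

\section{Coherent algebras and their derived categories}\label{sec:def}

\subsection{Coherent algebras}
Below, $A$, $B$ and $C$ denote right graded coherent algebras of the form \eqref{eq:algebra}. The case $C=k$ is allowed. All modules are graded, and $M(1)_n=M_{n+1}$.

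Every finitely presented right $A$-module has a resolution by finitely generated projectives. This applies to $A_0=A/A_{\ge1}$, so the spaces $\Tor_i^A(A_0,A_0)$ are finite-dimensional. We use two standard consequences:
\begin{itemize}
\item $A$ is a finitely presented algebra;
\item the terms $A\otimes_{A_0}\Tor_i^A(A_0,A_0)\otimes_{A_0}A$ of the minimal projective resolution of the bimodule $A$ are finitely generated.
\end{itemize}
Finite-dimensional modules are finitely presented. If $M$ is finitely presented, then so is each $M_{\ge m}$.

A right module is \textsf{torsion} if it is a union of finite-dimensional submodules. The quotient of the category $\Gr A$ of all right modules by the torsion ones is denoted by $\Qgr A$. It is a Grothendieck category. The quotient functor $\pi$ has a right adjoint $\omega$, and $\pi\omega\cong\mathrm{id}$ \cite{Ga}. The category $\qgr A$ is the full subcategory of $\Qgr A$ formed by the images of finitely presented modules (see \cite[Section 4]{LP}). We put $\cO=\pi A$.

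\subsection{Complexes of bimodules}
Let $\D(C,A)$ be the unbounded derived category of graded $C$--$A$-bimodules, and let $\D^+(C,A)$ be its bounded below part. Projective and injective bimodules are projective and injective, respectively, as right modules. The truncation $M\mapsto M_{\ge m}$ by the internal degree is an exact functor on bimodules, so it acts on $\D(C,A)$. Truncations by the cohomological degree are denoted by $\tau_{\le a}$ and $\tau_{\ge a}$.

\begin{definition}
A complex in $\D(C,A)$ is \textsf{torsion} if its cohomology modules are torsion as right $A$-modules. It is \textsf{coherent} if its cohomology modules are finitely presented as right $A$-modules and only finitely many of them are nonzero. A morphism is an \textsf{almost isomorphism} if its cone is torsion.
\end{definition}

Let $\Q(C,A)$ be the Verdier quotient of $\D(C,A)$ by the torsion complexes, and put $\Q(A)=\Q(k,A)$. The quotient functor is again denoted by $\pi$.

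The coherent complexes in $\D(k,A)$ form the category $\D^b(\gr A)$. By \cite[Theorem 3.2]{Mi}, its quotient by the complexes with finite-dimensional cohomology is
\[
\cD(A):=\D^b(\qgr A).
\]

\begin{definition}
A \textsf{polarized equivalence} is a $k$-linear triangle equivalence $\Phi:\cD(A)\to\cD(B)$ together with an isomorphism of functors $\Phi\Sr\cong\Sr\Phi$.
\end{definition}

\section{Coherent complexes modulo torsion}\label{sec:torsion}

\subsection{Morphisms}

\begin{lemma}\label{lem:vanish}
Let $N\in\D(C,A)$ be coherent and $T\in\D^+(C,A)$ be torsion. Then
\[
\varinjlim_m\Hom(N_{\ge m},T)=0.
\]
Hence the functor $\varinjlim_m\Hom(N_{\ge m},-)$ inverts the almost isomorphisms of $\D^+(C,A)$.
\end{lemma}

\begin{proof}
If $N$ has no cohomology above degree $b$, we may replace $T$ by $\tau_{\le b}T$. By induction on the number of cohomology modules, it suffices to show that $\varinjlim_m\Ext^q(N_{\ge m},T)=0$ for all $q$ when $N$ and $T$ are bimodules.

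Let $C=k$. The module $N_{\ge m}$ has a resolution by finitely generated projectives, so $\Ext^q(N_{\ge m},-)$ commutes with filtered colimits. Hence we may assume that $T$ is finite-dimensional. The terms of the minimal resolution of $N_{\ge m}$ are generated in degrees at least $m$. So $\Ext^q(N_{\ge m},T)=0$ as soon as $T_{\ge m}=0$.

For general $C$, put $E^q_m=\bigoplus_j\Ext^q_{\Gr A}(N_{\ge m},T(j))$. This is a graded $C$-bimodule, and $\varinjlim_mE^q_m=0$ by the previous case. There are first quadrant spectral sequences, compatible with $m$,
\[
\Ext^p_{C\text{--}C}(C,E^q_m)\ \Longrightarrow\ \Ext^{p+q}_{C\text{--}A}(N_{\ge m},T).
\]
The functors $\Ext^p_{C\text{--}C}(C,-)$ commute with filtered colimits, because $C$ has a resolution by finitely generated projective bimodules. So both sides vanish in the limit.
\end{proof}

\begin{corollary}\label{cor:hom}
If $N\in\D(C,A)$ is coherent and $Z\in\D^+(C,A)$, then
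\begin{equation}\label{eq:hom}
\Hom_{\Q(C,A)}(\pi N,\pi Z)=\varinjlim_m\Hom_{\D(C,A)}(N_{\ge m},Z).
\end{equation}
The functor $\cD(A)\to\Q(A)$ is fully faithful.
\end{corollary}

\begin{proof}
Consider the double colimit of the groups $\Hom(N_{\ge m},Z')$ over all $m$ and all almost isomorphisms $Z\to Z'$. Those with $Z'\in\D^+(C,A)$ are cofinal, since $Z'\to\tau_{\ge a}Z'$ is an almost isomorphism for $a\ll0$. Taking the colimit over $m$ first and applying Lemma \ref{lem:vanish}, we get the right side of \eqref{eq:hom}. Taking the colimit over $Z'$ first, we get the left side, because $\pi N_{\ge m}\cong\pi N$.

The same computation inside $\D^b(\gr A)$ gives the same formula for morphisms in $\cD(A)$.
\end{proof}

For $W\in\cD(A)$, put $\Gamma^i(W)=\bigoplus_n\Hom(\cO(-n),W[i])$. The algebra $A$ acts on this space from the right, by composition with the left multiplications $\cO(-n-d)\to\cO(-n)$.

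\begin{lemma}\label{lem:gamma}
For $M\in\D^b(\gr A)$, the natural map $H^i(M)\to\Gamma^i(\pi M)$ has torsion kernel and cokernel. Thus $\pi\Gamma^i(W)\cong H^i(W)$ naturally in $W\in\cD(A)$.
\end{lemma}

\begin{proof}
By \eqref{eq:hom}, this map is the colimit of the restriction maps
\[
\bigoplus_n\Hom(A,M(n)[i])\to\bigoplus_n\Hom(A_{\ge m},M(n)[i]).
\]
The kernel and cokernel of each of them are subquotients of the modules
\[
\bigoplus_n\Hom(A/A_{\ge m},M(n)[j]),\qquad j=i,\ i+1.
\]
These modules are annihilated by $A_{\ge m}$.
\end{proof}

\subsection{Coherent models}

\begin{proposition}\label{prop:model}
Let $Z\in\D^+(C,A)$. Suppose that $\pi H^i(Z)$ belongs to $\qgr A$ for all $i$ and vanishes for $i\gg0$. Then there is an almost isomorphism $X\to Z$ in $\D(C,A)$ with $X$ coherent.
\end{proposition}

\begin{proof}
First let $Z$ be a bimodule. Choose $N\in\gr A$ with $\pi N\cong\pi Z$ in $\Qgr A$. Since $N$ is finitely generated, this isomorphism is represented by a map from some $N_{\ge m}$ to the quotient of $Z$ by its torsion submodule. By Lemma \ref{lem:vanish} for right modules, the map lifts to $Z$ after increasing $m$. Renaming $N_{\ge m}$ as $N$, we get a map of right modules $\varphi:N\to Z$ with torsion kernel and cokernel.

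Let $c$ be a vertex or an arrow of the quiver of $C$, and let $d\ge0$ be its degree. By Lemma \ref{lem:vanish}, for large $m$ there is a map of right modules $\lambda_c:N_{\ge m}\to N(d)$ such that $\varphi(\lambda_cx)=c\varphi(x)$. We can take the same $m$ for all $c$. Since $d\ge0$, the maps $\lambda_c$ preserve $N_{\ge m'}$ for every $m'\ge m$.

A defining relation of $C$, evaluated on the maps $\lambda_c$, sends $N_{\ge m}$ into the torsion module $\ker\varphi$. Its image is finitely generated, hence finite-dimensional. So the relation holds on $N_{\ge m'}$ for large $m'$. There are only finitely many defining relations. Therefore, for large $m'$, the module $X=N_{\ge m'}$ is a bimodule and $\varphi:X\to Z$ is a map of bimodules.

In general, we may replace $Z$ by $\tau_{\le b}Z$ with $b\gg0$, and argue by induction on the number of nonzero cohomology modules. Let $H=H^b(Z)$ be the top one, and consider the triangle
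\[
Z'\to Z\to H[-b]\to Z'[1].
\]
Choose almost isomorphisms $X'\to Z'$ and $N\to H$ with $X'$ and $N$ coherent. By Lemma \ref{lem:vanish}, for large $m$ the composition $N_{\ge m}[-b]\to H[-b]\to Z'[1]$ lifts to $X'[1]$. Complete the lift to a triangle
\[
X'\to X\to N_{\ge m}[-b]\to X'[1].
\]
Then $X$ is coherent, and there is a morphism from this triangle to the previous one. Two of its components are almost isomorphisms, so the third component $X\to Z$ is one too.
\end{proof}

In particular, $\cD(A)$ is identified with the full subcategory of $\Q(A)$ of all $\pi Z$ such that the objects $\pi H^i(Z)$ belong to $\qgr A$ and vanish for $|i|\gg0$.

\subsection{Tensor products}

\begin{lemma}\label{lem:tensor}
Let $X\in\D(A,B)$ be coherent.
\begin{enumerate}
\item If $M\in\D(C,A)$ is coherent, then $M\Lot_AX$ is bounded above and its cohomology modules are finitely presented over $B$.
\item If $T\in\D(A,B)$ is torsion, then $M\Lot_AT$ is torsion for every $M\in\D(C,A)$.
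\item The complex $X$ is finite if and only if $A_0\Lot_AX$ is torsion.
\item If $X$ is finite, then $-\Lot_AX$ sends torsion complexes to torsion complexes. Hence it induces a functor $F_X:\Q(C,A)\to\Q(C,B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The left action of $C$ plays no role, so let $C=k$.

(1) Resolve $M$ by finitely generated projectives.

(2) Take a semifree resolution of $M$. Torsion modules are closed under subquotients, extensions and filtered colimits.

(3) As $X$ is coherent, it has the required resolution on the right. Its cohomology vanishes in sufficiently negative internal degrees, so on the left it has a minimal projective resolution $P$. We have $A_0\otimes_AP^i\cong H^i(A_0\Lot_AX)$. Thus $P^i$ is finitely generated if and only if this cohomology module is finite-dimensional. By (1), this holds if and only if it is torsion.

(4) By (3), the claim holds for simple modules. Hence it holds for finite-dimensional modules, for torsion modules, and for bounded torsion complexes. If $M$ is bounded above, then each cohomology module of $M\Lot_AX$ depends only on a bounded truncation of $M$. Finally, an arbitrary $M$ is the filtered colimit of the complexes $\tau_{\le j}M$.
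\end{proof}

\begin{lemma}\label{lem:diagonal}
Let $Z\in\D(A,A)$ have cohomology modules which are finitely presented on the right. Then $Z$ is almost diagonal if and only if $\pi Z\cong\pi A$ in $\Q(A,A)$.
\end{lemma}

\begin{proof}
Either condition implies that $H^i(Z)$ is finite-dimensional for $i\ne0$, so that $\pi Z\cong\pi H^0(Z)$. By \eqref{eq:hom}, an isomorphism $\pi A\cong\pi H^0(Z)$ is represented by a bimodule map $A_{\ge m}\to H^0(Z)$. Its kernel and cokernel are torsion and finitely presented, hence finite-dimensional. So the map is bijective in large degrees. The converse is clear.
\end{proof}

\section{Polarized equivalences and complexes of bimodules}\label{sec:morita}

\subsection{Two lemmas on $t$-structures}
We use the standard $t$-structure on $\cD(A)$. Note that if $\pi H^{-i}(Z)\ne0$, then a non-torsion cohomology class gives a nonzero morphism $\cO(n)[i]\to\pi Z$ in $\Q(A)$ for some $n$.

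\begin{lemma}\label{lem:amplitude}
Let $\Psi:\cD(B)\to\cD(A)$ be a polarized equivalence, and suppose that $\Psi(\cO)\in\cD(A)^{\le c}$. Then $\Psi(\cD(B)^{\le0})\subset\cD(A)^{\le c}$.
\end{lemma}

\begin{proof}
Let $V\in\cD(A)^{>c}$. For all $n$ and all $i\ge0$, we have
\[
\Hom(\cO(n)[i],\Psi^{-1}V)=\Hom(\Psi(\cO)(n)[i],V)=0.
\]
By the remark above, $\Psi^{-1}V\in\cD(B)^{>0}$. So $\Hom(\Psi W,V)=0$ for every $W\in\cD(B)^{\le0}$. Since $V$ is arbitrary, $\Psi W\in\cD(A)^{\le c}$.
\end{proof}

The next fact is standard.

\begin{lemma}\label{lem:heart}
Let $\mathcal A$ be an abelian category. A triangle endofunctor $\Psi$ of $\D^b(\mathcal A)$ whose restriction to $\mathcal A$ is isomorphic to the identity is an equivalence.
\end{lemma}

\begin{proof}
Identify $\Psi|_{\mathcal A}$ with the identity. A short exact sequence $M\to E\to N$ in $\mathcal A$ can be completed to a triangle by only one morphism $N\to M[1]$, since $\Hom(M[1],N)=0$ \cite[1.1.10]{BBD}. Hence $\Psi$ acts trivially on $\Ext^1(N,M)$. Every element of a higher Ext group is a Yoneda product of elements of degree one. So $\Psi$ is bijective on $\Hom(N,M[i])$ for all $M,N\in\mathcal A$ and all $i$. By the five lemma, $\Psi$ is fully faithful. Its essential image is a triangulated subcategory containing $\mathcal A$.
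\end{proof}

\subsection{The bimodule complex of an equivalence}
Let $\Phi:\cD(A)\to\cD(B)$ be a polarized equivalence, and put $Y=\Phi(\cO)$. An element $a\in A_d$ defines a morphism $\cO\to\cO(d)$, and so a morphism $\Phi(a):Y\to Y(d)$. We say that $X\in\D(A,B)$ \textsf{represents} $Y$ if there is an isomorphism $\pi X\cong Y$ in $\Q(B)$ which takes the left multiplication by each homogeneous element $a$ to $\Phi(a)$.

\begin{proposition}\label{prop:lift}
The object $Y$ is represented by a coherent complex $X\in\D(A,B)$.
\end{proposition}

\begin{proof}
Choose a bounded below injective resolution $E$ of $Y$ in $\Qgr B$, and put $J=\omega E$. Then $\pi J\cong Y$. For every torsion complex $T$, the complex $\Hom^\bullet(T,J(n))=\Hom^\bullet(\pi T,E(n))$ is acyclic. The terms of $J$ are injective. So morphisms to the twists and shifts of $J$ are the same in the homotopy category and in $\Q(B)$.

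Consider the internally graded dg algebra $R=\bigoplus_n\Hom^\bullet_{\Gr B}(J,J(n))$. We have
\[
H^i(R)_n=\Hom(Y,Y(n)[i])\cong\Hom(\cO,\cO(n)[i]),
\]
which is zero for $i<0$. The rule $a\mapsto\Phi(a)$ is a homomorphism of graded algebras $A\to H^0(R)$. Form the fibre product of dg algebras
\[
\widetilde A=(\tau_{\le0}R)\times_{H^0(R)}A.
\]
The projection $\widetilde A\to A$ is a quasi-isomorphism, and $J$ is a dg $\widetilde A$--$B$-bimodule. Restriction along the quasi-isomorphism $\widetilde A^{op}\otimes_kB\to A^{op}\otimes_kB$ is an equivalence of derived categories \cite[6.1]{Ke1}; the proof is the same with an internal grading. So $J$ is isomorphic to the restriction of some $Z\in\D^+(A,B)$.

The multiplication by $a$ on $Z$ corresponds to the multiplication on $J$ by any preimage of $a$ in $\widetilde A^0$, that is, to $\Phi(a)$. Thus $Z$ represents $Y$. Now apply Proposition \ref{prop:model} to $Z$.
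\end{proof}

\subsection{The inverse complex}

\begin{proposition}\label{prop:inverse}
Let a coherent complex $X\in\D(A,B)$ represent $\Phi(\cO)$. Then there is a finite complex $X'\in\D(B,A)$ with the following properties.
\begin{enumerate}
\item The functor $F_{X'}$ restricts to a polarized equivalence $\cD(B)\to\cD(A)$.
\item The restriction of $F_{X'}\Phi$ to $\qgr A$ is isomorphic to the identity.
\item $\pi(X\Lot_BX')\cong\pi A$ in $\Q(A,A)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $X$ is a bounded complex of bimodules. For $M\in\D^+(C,B)$, choose a bounded below injective resolution $M\to I(M)$, and put
\[
G(M)=\varinjlim_m\ \bigoplus_n\Hom^\bullet_{\Gr B}\bigl(X_{\ge m},I(M)(n)\bigr).
\]
The algebra $C$ acts from the left through $I(M)$, and $A$ acts from the right through $X_{\ge m}$. This defines a triangle functor $G:\D^+(C,B)\to\D^+(C,A)$. It commutes with the twist and with forgetting the action of $C$. By \eqref{eq:hom},
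\begin{equation}\label{eq:G}
H^iG(M)=\bigoplus_n\Hom_{\Q(B)}(Y(-n),\pi M[i]).
\end{equation}

\emph{Step 1: $G$ induces an equivalence.} Let $C=k$. By \eqref{eq:G}, the functor $G$ vanishes on torsion complexes. So $\pi G$ induces a triangle functor $\overline G:\cD(B)\to\Q(A)$.

Since $X$ represents $Y$, the equivalence $\Phi$ and \eqref{eq:G} identify $H^iG(\Phi W)$ with $\Gamma^i(W)$ as a graded $A$-module, naturally in $W\in\cD(A)$. By Lemma \ref{lem:gamma}, we get
\[
H^i(\overline G\Phi W)\cong H^i(W)
\]
naturally in $W$. Hence $\overline G$ takes values in $\cD(A)$, and the restriction of $\overline G\Phi$ to $\qgr A$ is isomorphic to the identity. By Lemma \ref{lem:heart}, $\overline G$ is a polarized equivalence.

\emph{Step 2: this equivalence is a tensor product.} Regard $B$ as a bimodule over itself, and put $I=I(B)$. By Step 1 and Proposition \ref{prop:model}, there is an almost isomorphism $X'\to G(B)$ in $\D(B,A)$ with $X'$ coherent.

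Let $M\in\D(C,B)$ be coherent, with a projective resolution $P\to M$. The map $P\to P\otimes_BI$ is a quasi-isomorphism. So the composition $P\to M\to I(M)$ extends to a chain map $P\otimes_BI\to I(M)$, uniquely up to homotopy. The rule $p\otimes f\mapsto(x\mapsto p\otimes f(x))$, followed by this chain map, gives a map $P\otimes_BG(B)\to G(M)$. We obtain a natural morphism
\[
\mu_M:M\Lot_BX'\to M\Lot_BG(B)\to G(M)
\]
in $\D(C,A)$. The first arrow is an almost isomorphism by Lemma \ref{lem:tensor}(2).

We claim that $\mu_M$ is an almost isomorphism. It suffices to consider $C=k$, and then we may assume that the terms of $P$ are finitely generated. If $P$ is bounded, we can take $I(M)=P\otimes_BI$, and the map $P\otimes_BG(B)\to G(M)$ is an isomorphism of complexes.

In general, let $P_d\subset P$ be the subcomplex of terms of degree at least $-d$. For large $d$, the cone of $P_d\to M$ is $\Omega[d+1]$ for some $\Omega\in\gr B$. Choose $c$ such that $X'$ has no cohomology above degree $c$. Then the same holds for $\Omega\Lot_BX'$. By Lemma \ref{lem:amplitude}, it also holds for $\overline G(\pi\Omega)$. Therefore, for $i>c-d+1$, the map $P_d\to M$ induces isomorphisms
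\[
\pi H^i(P_d\Lot_BX')\cong\pi H^i(M\Lot_BX'),\qquad
\pi H^iG(P_d)\cong\pi H^iG(M).
\]
By naturality of $\mu$, the map $\pi H^i(\mu_M)$ is an isomorphism for these $i$. As $d$ is arbitrarily large, the claim follows.

Taking $M=B_0$, we see that $B_0\Lot_BX'$ is torsion. So $X'$ is finite by Lemma \ref{lem:tensor}(3). Moreover, $F_{X'}\cong\overline G$ on $\cD(B)$. Together with Step 1, this proves (1) and (2).

\emph{Step 3: the composition.} Now let $C=A$ and $M=X$. By Step 2, the morphism $\mu_X:X\Lot_BX'\to G(X)$ is an almost isomorphism in $\D(A,A)$. There is also a map of complexes of bimodules $A\to G(X)$. It sends $a$ to the left multiplication by $a$ on $X$, followed by $X\to I(X)$. Under the identification $H^iG(X)=\Gamma^i(\cO)$ of Step 1, it induces the natural map $A\to\Gamma^0(\cO)$. By Lemma \ref{lem:gamma}, it is an almost isomorphism. This proves (3).
\end{proof}

\subsection{The Morita theorem}

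\begin{theorem}\label{th:morita}
A polarized equivalence $\Phi:\cD(A)\to\cD(B)$ exists if and only if there are finite complexes $X\in\D(A,B)$ and $X'\in\D(B,A)$ such that $X\Lot_BX'$ and $X'\Lot_AX$ are almost diagonal. For such complexes, $F_X$ and $F_{X'}$ restrict to mutually inverse polarized equivalences. Given $\Phi$, the complexes can be chosen so that $F_X\cong\Phi$ on $\qgr A$.
\end{theorem}

\begin{proof}
Suppose that $X$ and $X'$ are given. By Lemmas \ref{lem:tensor} and \ref{lem:diagonal}, the functors $F_X$ and $F_{X'}$ are mutually inverse equivalences between $\Q(A)$ and $\Q(B)$. They commute with the twist.

Let $M\in\D^b(\gr A)$. The complex $M\Lot_AX$ is bounded above and has finitely presented cohomology. If $\pi H^{-i}(M\Lot_AX)\ne0$, then there is a nonzero morphism $\cO(n)[i]\to F_X(\pi M)$. Applying $F_{X'}$, we get a nonzero morphism $\pi X'(n)[i]\to\pi M$. By \eqref{eq:hom}, this is impossible when $i$ is so large that the cohomology of $X'[i]$ lies strictly below that of $M$. So $F_X$ maps $\cD(A)$ to $\cD(B)$. Similarly, $F_{X'}$ maps $\cD(B)$ to $\cD(A)$.

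Conversely, suppose that $\Phi$ is given. Choose $X$ by Proposition \ref{prop:lift} and $X'$ by Proposition \ref{prop:inverse}. Then $F_{X'}$ is a polarized equivalence, and $X'$ represents $F_{X'}(\cO)$. Apply Proposition \ref{prop:inverse} again, now to $F_{X'}$ and $X'$. We get a finite complex $X''\in\D(A,B)$ such that $\pi(X'\Lot_AX'')\cong\pi B$. By Lemma \ref{lem:tensor}(2) and (4), we have isomorphisms in $\Q(A,B)$
\[
\pi X\cong\pi(X\Lot_BX'\Lot_AX'')\cong\pi X''.
\]
Hence $\pi(A_0\Lot_AX)\cong\pi(A_0\Lot_AX'')=0$, so $X$ is finite. Moreover,
\[
\pi(X'\Lot_AX)\cong\pi(X'\Lot_AX'')\cong\pi B.
\]
By Lemma \ref{lem:diagonal}, both $X\Lot_BX'$ and $X'\Lot_AX$ are almost diagonal. Finally, $F_X\cong F_XF_{X'}\Phi\cong\Phi$ on $\qgr A$ by Proposition \ref{prop:inverse}(2).
\end{proof}

\section{Entropy, growth and Hochschild homology}\label{sec:entropy}

\begin{theorem}\label{th:invariants}
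Suppose that there is a polarized equivalence $\cD(A)\to\cD(B)$.
\begin{enumerate}
\item There are integers $j_1,\dots,j_r$ such that
\begin{equation}\label{eq:growth}
\dim A_n\le\dim B_{n+j_1}+\dots+\dim B_{n+j_r}\qquad\text{for }n\gg0,
\end{equation}
and similarly with $A$ and $B$ interchanged. Hence the ratio $\dim A_{\le n}/\dim B_{\le n}$ is bounded between two positive constants, $\halg(A)=\halg(B)$, and $\GKdim A=\GKdim B$.
\item For each $i$, we have $\HH_i(A)_n\cong\HH_i(B)_n$ for $n\gg0$.
\item If $A$ and $B$ are left coherent, then there is a polarized equivalence $\cD(A^{op})\to\cD(B^{op})$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $X$ and $X'$ be as in Theorem \ref{th:morita}, and put $Z=X\Lot_BX'$.

(1) Let $P$ be a resolution of $X$ by finitely generated projective right $B$-modules, and $P'$ a resolution of $X'$ by finitely generated projective left $B$-modules. Both are bounded above. So $(P\otimes_BP')^0$ is a direct summand of a graded vector space $B(j_1)\oplus\dots\oplus B(j_r)$. The space $H^0(Z)$ is a subquotient of it, and $H^0(Z)_n\cong A_n$ for $n\gg0$. This gives \eqref{eq:growth}, and the opposite inequality follows by symmetry. In particular, the entropies are equal.

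If the quiver of $B$ has $s$ arrows, then $\dim B_{\le n+1}\le(s+1)\dim B_{\le n}$. So summing \eqref{eq:growth} over $n$ shows that $\dim A_{\le n}/\dim B_{\le n}$ is bounded above. By symmetry, so is the inverse ratio. It remains to recall that $\GKdim A=\varlimsup_n\log_n\dim A_{\le n}$.

(2) For a complex $T$ of $A$-bimodules, write $\HH_i(A,T)=H^{-i}(T\Lot_{A^e}A)$. Suppose that $T$ is bounded above and each $H^j(T)$ is finite-dimensional. Then each $\HH_i(A,T)$ is finite-dimensional, because $A$ has a resolution by finitely generated projective bimodules. The cones of all maps in the chain
\[
Z\to\tau_{\ge0}Z\leftarrow H^0(Z)\leftarrow H^0(Z)_{\ge m}\cong A_{\ge m}\to A
\]
are complexes of this kind. Therefore $\HH_i(A,Z)_n\cong\HH_i(A)_n$ for $n\gg0$. In the same way, $\HH_i(B,X'\Lot_AX)_n\cong\HH_i(B)_n$ for $n\gg0$. Finally,
\[
\HH_i(A,X\Lot_BX')\cong H^{-i}\bigl(X\Lot_{A^{op}\otimes B}X'\bigr)\cong\HH_i(B,X'\Lot_AX)
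\]
as graded vector spaces.

(3) The conditions on $X$ and $X'$ in Theorem \ref{th:morita} are left-right symmetric.
\end{proof}

Now we express the entropy through the category. Let $\mathcal C$ be a $k$-linear category with an autoequivalence $\Sr$. For an object $Y$, the space $\bigoplus_{n\ge0}\Hom(Y,\Sr^nY)$ is a graded algebra. Put
\[
\halg(\mathcal C,\Sr)=\sup_{Y,\Lambda}\halg(\Lambda),
\]
where $\Lambda$ runs over the subalgebras generated by finitely many homogeneous elements of positive degree.

\begin{theorem}\label{th:formula}
We have $\halg(\cD(A),\Sr)=\halg(A)$, and the supremum is attained at $Y=\cO$.
\end{theorem}

\begin{proof}
Let $Y=\pi M$ with $M\in\D^b(\gr A)$. By \eqref{eq:hom}, for large $m$ each generator of $\Lambda$ is represented by a morphism $M_{\ge m}\to M(d)$, where $d>0$ is its degree. Put $N=M_{\ge m}$. Applying the functor $(-)_{\ge m}$, we get a morphism
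\[
N\to M(d)_{\ge m}=M_{\ge m+d}(d)\to N(d)
\]
which represents the same generator. These morphisms can be composed in $\D^b(\gr A)$. Hence $\dim\Lambda_n\le\dim\Hom(N,N(n))$.

Represent $N$ by a bounded complex of finitely generated modules, and let $P$ be a resolution of it by finitely generated projectives. Then $\Hom(N,N(n))$ is a subquotient of the finite sum $\bigoplus_i\Hom_{\Gr A}(P^i,N^i(n))$. Its dimension is at most $\sum_{l=1}^r\dim A_{n+j_l}$ for some integers $j_l$ independent of $n$. Thus $\halg(\Lambda)\le\halg(A)$.

For the opposite inequality, let $Y=\cO$ and let $\Lambda$ be generated by the arrows. For $n>0$ we have $\Lambda_n=A_n/T_n$, where $T$ is the torsion submodule of $A_A$. Suppose that $\halg(\Lambda)<\halg(A)$. Choose $z>0$ with
\[
z\,\halg(\Lambda)<1<z\,\halg(A).
\]
Let $e$ be the maximal degree of an arrow. Choose $n>0$ so large that
\[
\theta=\sum_{j=n}^{n+e-1}z^j\dim\Lambda_j<1.
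\]
Let $U_j$ be a complement to $T_j$ in $A_j$. The right ideal $A_{\ge n}$ is generated in degrees $n,\dots,n+e-1$, and each $T_jA$ is finite-dimensional. So
\[
A=V+\sum_{j=n}^{n+e-1}U_jA
\]
for a finite-dimensional graded subspace $V$. Put $v=\sum_iz^i\dim V_i$ and $H_l=\sum_{i\le l}z^i\dim A_i$. Then $H_l\le v+\theta H_l$ for all $l$, so the sums $H_l$ are bounded. This contradicts $z\,\halg(A)>1$.
\end{proof}

The formula does not involve the triangulated structure, so it also applies to functors which are not equivalences.

\begin{corollary}
If there is a faithful $k$-linear functor $\cD(A)\to\cD(B)$ commuting with the twists up to isomorphism, then $\halg(A)\le\halg(B)$.
\end{corollary}

\section{An example}\label{sec:example}

Let $A=k\langle x,y\rangle$, with both generators of degree one. We compare $A$ with three other algebras of entropy $2$.

Let $B$ be the path algebra of the quiver with two vertices and one arrow $i\to j$ for each ordered pair $(i,j)$. Let $R=B_0=k^2$, regarded as a $k$--$B_0$-bimodule in degree $0$. Let $L=B_0$, regarded as a $B_0$--$k$-bimodule in degree $1$. Then $A_1\cong R\otimes_{B_0}L$ and $B_1\cong L\otimes_kR$. Following \cite{Sm2}, put
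\[
X=A\otimes_kR\cong R\otimes_{B_0}B,\qquad X'=B\otimes_{B_0}L\cong L\otimes_kA.
\]
These bimodules are finitely generated and projective on both sides, and
\[
X\otimes_BX'\cong A_{\ge1},\qquad X'\otimes_AX\cong B_{\ge1}.
\]
So $\cD(A)$ and $\cD(B)$ are related by a polarized equivalence. The finite-dimensional error in Theorem \ref{th:morita} cannot be removed here. Indeed, the groups $K_0(\gr A)$ and $K_0(\gr B)$ are free of different ranks over $\mathbb Z[\Sr^{\pm1}]$.

Now consider
\[
A'=k\langle x,y,z\rangle/(xz,yz),\qquad A''=k\langle x,y\rangle\otimes k[z].
\]
The first algebra is the monomial algebra of \cite[Section 7]{LP}. The second is coherent by \cite[Proposition 3.3]{Pol}, since the ideal $(x,y)$ is a free left module with noetherian quotient $k[z]$. We have
\[
\dim A'_n=\dim A''_n=2^{n+1}-1,\qquad\dim A_n=2^n.
\]
So growth does not separate the three algebras.

Let $\nu_n$ be the number of cyclic words of length $n$ in $x$ and $y$, with $\nu_0=1$. A word containing $z$ and another letter has a cyclic permutation which vanishes in $A'$. Therefore, for $n\ge2$,
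\[
\dim\HH_0(A)_n=\nu_n,\qquad\dim\HH_0(A')_n=\nu_n+1,\qquad\dim\HH_0(A'')_n=\sum_{j=0}^n\nu_j.
\]
These numbers are distinct. By Theorem \ref{th:invariants}(2), no two of the categories $\cD(A)$, $\cD(A')$ and $\cD(A'')$ are related by a polarized equivalence.

\begin{thebibliography}{99}

\bibitem{ART} G. Abrams, E. Ruiz, M. Tomforde, \emph{Recasting the Hazrat conjecture: relating shift equivalence to graded Morita equivalence}, Algebr. Represent. Theory 27 (2024).

\bibitem{AZ} M. Artin, J. J. Zhang, \emph{Noncommutative projective schemes}, Adv. Math. 109 (1994), 228--287.

\bibitem{BF} M. Ballard, B. Farman, \emph{Kernels for noncommutative projective schemes}, J. Noncommut. Geom. 15 (2021).

\bibitem{BBD} A. Beilinson, J. Bernstein, P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).

\bibitem{BD} B. Bilich, A. Dor-On, \emph{Graded classification of Leavitt path algebras in terms of strong shift equivalence}, arXiv:2609.11834.

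\bibitem{DHKK} G. Dimitrov, F. Haiden, L. Katzarkov, M. Kontsevich, \emph{Dynamical systems and categories}, Contemp. Math. 621 (2014), 133--170.

\bibitem{FFO} Y.-W. Fan, L. Fu, G. Ouchi, \emph{Categorical polynomial entropy}, Adv. Math. 383 (2021), 107655.

\bibitem{Ga} P. Gabriel, \emph{Des cat\'egories ab\'eliennes}, Bull. Soc. Math. France 90 (1962), 323--448.

\bibitem{HS} C. Holdaway, S. P. Smith, \emph{An equivalence of categories for graded modules over monomial algebras and path algebras of quivers}, J. Algebra 353 (2012), 249--260.

\bibitem{Ke1} B. Keller, \emph{Deriving DG categories}, Ann. Sci. \'Ecole Norm. Sup. 27 (1994), 63--102.

\bibitem{Ke2} B. Keller, \emph{Bimodule complexes via strong homotopy actions}, Algebr. Represent. Theory 3 (2000), 357--376.

\bibitem{LP} L. Lu, D. Piontkovski, \emph{Entropy of monomial algebras and derived categories}, Int. Math. Res. Not. 2023, no. 3.

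\bibitem{Mi} J. Miyachi, \emph{Localization of triangulated categories and derived categories}, J. Algebra 141 (1991), 463--483.

\bibitem{Pi} D. Piontkovski, \emph{Growth in noncommutative algebras and entropy in derived categories}, preprint. (Cited from memory; not used in the proofs.)

\bibitem{Pol} A. Polishchuk, \emph{Noncommutative Proj and coherent algebras}, Math. Res. Lett. 12 (2005), 63--74.

\bibitem{Ri} J. Rickard, \emph{Derived equivalences as derived functors}, J. London Math. Soc. 43 (1991), 37--48.

\bibitem{Sm1} S. P. Smith, \emph{Category equivalences involving graded modules over path algebras of quivers}, Adv. Math. 230 (2012), 1780--1810.

\bibitem{Sm2} S. P. Smith, \emph{Shift equivalence and a category equivalence involving graded modules over path algebras of quivers}, arXiv:1108.4994.

\bibitem{ZZ} G. Zhou, A. Zimmermann, \emph{On singular equivalences of Morita type}, J. Algebra 385 (2013), 64--79.

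\end{thebibliography}

\end{document}
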